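# RIGIDITY AND QUASI-INTEGRABILITY IN THE GENERALIZED PROBLEM OF TWO FIXED CENTERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albouy and Stuchi introduced a generalization of Euler's problem of two fixed centers that keeps Euler's integral $G$ and loses the energy. They observed quasi-integrable behavior numerically, asked which of these systems are integrable, and doubted that they are Hamiltonian. We treat these three points for all attracting analytic force laws, with no smallness assumption. Only Euler's problem and its projective transforms have a second analytic first integral. Only they admit an analytic Hamiltonian, whatever the symplectic form and the change of time. Nevertheless, all these systems are quasi-integrable on the sphere when $G$ is large, and a mixed area takes the place of the energy.

**The equations.** Put $x_A=x-1$ and $x_B=x+1$. The systems of [1] are
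$$\ddot x=-a(x_A,y)x_A-b(x_B,y)x_B,\qquad \ddot y=-a(x_A,y)y-b(x_B,y)y.\tag{1}$$
The function $a(\xi,\eta)$ is smooth off the origin and positively homogeneous of degree $-3$. It derives from a function $A$ of degree $1$, defined up to a linear function, by
$$A_{\xi\xi}=\eta^2a,\qquad A_{\xi\eta}=-\xi\eta a,\qquad A_{\eta\eta}=\xi^2a.$$
On the unit circle this reads $a=A''+A$. The same relations link $b$ and $B$.

We assume throughout that the centers attract, that is, $a>0$ and $b>0$. Then $A$ and $B$ are the support functions of two strictly convex ovals. We call $a$ *Keplerian* if $a^{-2/3}$ is a positive definite quadratic form. Equivalently, $A$ is a linear function plus the square root of such a form, and its oval is an ellipse.

We recall the projective form of (1), which comes from Appell (see [3], [4]). Let $Q=(u,v,w)$, $z=(v-u)/2$, $a=a(u,w)$ and $b=b(v,w)$. A *screen* is a surface transverse to the half-lines issued from the origin. We consider
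$$\ddot Q=\delta\,(-b,a,0)+\lambda Q,\tag{2}$$
where the multiplier $\lambda$ keeps $Q$ on the screen. The quantities
$$p=u\dot w-w\dot u,\qquad q=v\dot w-w\dot v,\qquad \ell=v\dot u-u\dot v$$
satisfy $qu-pv-\ell w=0$ and
$$\dot p=\delta bw,\qquad \dot q=-\delta aw,\qquad \dot\ell=-\delta(au+bv).\tag{3}$$
A change of screen $Q\to\mu Q$, with $dt\to\mu^2dt$, preserves $p,q,\ell$ and these equations. We thus have one system on the sphere of half-lines. Since
$$\tfrac{d}{dt}(A_\xi,A_\eta)=ap\,(-w,u),\qquad \tfrac{d}{dt}(B_\xi,B_\eta)=bq\,(-w,v),\tag{4}$$
it has the first integral
$$G=pq-\delta A_\xi(u,w)+\delta B_\xi(v,w).$$

System (1) is the case $\delta=2$ on the screen $z=1$, with $Q=(x_A,x_B,y)$. So the plane is the hemisphere $z>0$. A rescaling of the velocities turns $\delta$ into any positive number. All values of $\delta$ therefore describe the same system, and we take $\delta$ small to study fast motions.

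There are four singular points: the centers $P_A=(0,1,0)$ and $P_B=(-1,0,0)$, and their antipodes, which repel. They cut the great circle $w=0$, which we call the *axis*, into four *arcs*.

**Rigidity and quasi-integrability.** The numerical study [1], continued in [2], found escape or quasi-integrable motion, with signs of non-integrability in one example. The integrable cases known in [1] are those with $a$ and $b$ Keplerian. Its authors ask for the other ones, and express the belief that their systems are not Hamiltonian. We know of no later answer to either question.

**Theorem 1.** *Let $a$ and $b$ be positive and real analytic. The following are equivalent.*

*(i) Both $a$ and $b$ are Keplerian.*

*(ii) System (1) has a real analytic first integral $I$ on its phase space with $dI\wedge dG\not\equiv0$.*

*(iii) After a change of time, (1) is Hamiltonian for some symplectic form, with a real analytic Hamiltonian function.*

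*If $a$ and $b$ are only $C^\infty$ and (i) fails, no change of time makes the system on the sphere Hamiltonian, even with a $C^1$ Hamiltonian function.*

The proof excludes Poisson structures as well.

For the second result, normalize $\nabla A(1,0)=\nabla B(1,0)=0$. Consider the level $G=1$, which is $G=2/\delta$ in the units of (1). Its section $w=0$, $u,v,p,q>0$ is the surface $pq=1$, with coordinates $(\log p,\ell)$. Let $T_\delta$ be the return map, and set
$$M(p,q,\ell)=\int_0^{2\pi}a(\cos\theta,\sin\theta)\,B(q\cos\theta-\ell\sin\theta,\ p\sin\theta)\,d\theta.\tag{5}$$
This is twice the mixed area of the oval of $A$ and a linear image of the oval of $B$.

**Theorem 2.** *Let $a$ and $b$ be positive and real analytic.*

*(i) For $h>\min M$, the subset $M\le h$ of the section is a compact disc. As $\delta\to0$, the closed invariant curves of $T_\delta$ fill a proportion of it that tends to $1$. The oscillation of $M$ along the entire orbit of any of its points tends uniformly to $0$.*

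*(ii) There are $\alpha>0$ and $\beta$ such that the planar system (1), written for the pair $a((\xi-\beta\eta)/\alpha,\eta)$, $\alpha b(\xi,\eta)$, has a set of positive measure of bounded quasi-periodic orbits in some level of $G$.*

The closest result we know is the analytic rigidity theorem of Baranzini and Terracini [5] for billiards in the Newtonian field of two centers. They also use orbits asymptotic to the segment joining the centers. Their unknown is the wall, while ours is the force law.

Our proof of Theorem 1 shows that such orbits can change the energy of the collinear motion. This is a scattering map in the sense of [6]. We compute it from chains of near collisions, a device familiar from [7]. The one-center theory that we use is due to Jacobi and Darboux (see [4], [8]).

**The integrable cases.** We include the known implications (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) of Theorem 1. Taking $\alpha u+\beta w$, with $\alpha>0$, as the new coordinate $u$ in (2) changes the pair $(a,b)$ as in Theorem 2(ii). There is a similar substitution for $v$. Together they bring a Keplerian pair to
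$$a=m_A(u^2+w^2)^{-3/2},\qquad b=m_B(v^2+w^2)^{-3/2}.$$
On the unit sphere, the tangential part of the force is then the gradient of
$$U=\delta m_Av(u^2+w^2)^{-1/2}-\delta m_Bu(v^2+w^2)^{-1/2}.$$
So the system is Hamiltonian on this screen, and its energy $(p^2+q^2+\ell^2)/2-U$ is independent of $G$.

**Crossing the equator.** The orbits that we shall construct leave the plane and come back. We first check that an analytic integral follows them. Let
$$g_*=\delta B_\xi(-1,0)-\delta A_\xi(1,0).$$
This is the value of $G$ for the collinear motions between $-P_A$ and $-P_B$. The collinear motions on the three other arcs have $G>g_*$.

**Lemma 1.** *Let $a$ and $b$ be analytic. On $G>g_*$, an analytic first integral $I$ of (1) extends to an analytic first integral of the system on the sphere.*

*Proof.* We first show that an orbit with $G\ne g_*$ leaves the hemisphere $z<0$. A collinear one is pushed to the equator by both forces.

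For the others, use the screens $w=\pm1$. There $\ddot u=-\delta b$ and $\ddot v=\delta a$, so the solutions are global and $z$ is strictly convex. Suppose that $z<0$ for all large $t$. Then $\dot z<0$ and $\int^\infty(a+b)\,dt<\infty$. Hence $\dot u$ decreases to a limit $u_\infty$, and $\dot v$ increases to a limit $v_\infty\le u_\infty$.

If one of these limits is zero, then $\dot u>0>\dot v$, and the convergence of the integral forces $u\to+\infty$ and $v\to-\infty$. This gives $G=g_*$. Otherwise the orbit crosses the axis transversally, away from the centers and in finite spherical time. It then reaches $z=0$, because a strictly convex function on $\mathbb R$ cannot be negative everywhere.

On the equator $\ddot z>0$, so the exit is transversal. By reversibility the same holds in the past.

Let $I^-$ and $I^+$ be the values of $I$ just before and just after a stay in $z\le0$. They are analytic functions on the set of entry points $\{z=0,\ \dot z<0,\ G>g_*\}$. It suffices to prove that $I^-=I^+$.

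Take a point with $z=\dot z=0$, and a small $t_0>0$. The values of $I$ at times $-t_0$ and $t_0$ are analytic functions of the initial condition near this point. They agree on the open set where the orbit stays in $z>0$ between these times. Hence they agree on a neighborhood of the point.

Finally, on the equator $pq=(x\dot w-w\dot x)^2-w^2\dot z^2$, with $x=(u+v)/2$. So $G$ does not decrease when we shrink $\dot z$ to $0$. This joins any entry point to one of the neighborhoods just described, and analytic continuation gives $I^-=I^+$. ∎

**Passing near a center.** Near $\pm P_A$ we use the screen $v=\pm1$, and near $\pm P_B$ the screen $u=\mp1$. Let $\eta=w$, and let $\xi$ be the remaining coordinate, taken with either sign. In each of these charts (2) becomes
$$\ddot\xi=-\delta f\xi-\delta k(\eta),\qquad \ddot\eta=-\delta f\eta.\tag{6}$$
Here $k$ is smooth, and $f$ is $\pm a$ or $\pm b$, up to the reflection of $\xi$. Let $F$ be related to $f$ as $A$ is to $a$. We use polar coordinates $(r,\theta)$, and write $f(\theta)$, $F(\theta)$ for the values on the unit circle. Set
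$$c=\xi\dot\eta-\eta\dot\xi,\qquad X=c\dot\xi/\delta+F_\eta,\qquad Y=c\dot\eta/\delta-F_\xi.\tag{7}$$
Direct computation gives
$$\dot c=\delta k\eta,\qquad \dot X=k(\eta\dot\xi-c),\qquad \dot Y=k\eta\dot\eta.\tag{8}$$
Put $\Lambda=F(\theta)-X\sin\theta+Y\cos\theta$, and let $\Lambda'$ be its $\theta$-derivative at fixed $X,Y$. Then
$$c^2=\delta r\Lambda,\qquad c\,\dot r=-\delta\Lambda'.\tag{9}$$

The curve $\theta\mapsto(F_\eta,-F_\xi)$ is a strictly convex oval in the $(X,Y)$ plane, which we call the *hodograph*. Its tangent at the point $\theta$ is the line $\Lambda=0$. If $(X,Y)$ is outside the hodograph, $\Lambda$ has exactly two zeros, and both are simple.

Put $\rho=\sqrt\delta$. We call *flight* a motion between $r=1$ and $r=\rho$, in either direction, with speed of order $1$ and $c=O(\delta)$. During a flight the velocity varies by $O(\delta/\rho)=O(\rho)$. From $\dot c=\delta k\eta$ and $\dot\theta=c/r^2$ we also obtain the following, for $\varepsilon\le1$. If $c=O(\delta\varepsilon)$ and $\theta=O(\varepsilon)$ at the start, then $c$ remains $O(\delta\varepsilon)$ and $\theta$ varies by $O(\rho\varepsilon)$.

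**Lemma 2.** *Let $\delta\to0$. Consider solutions entering the disc $r\le\rho$ such that, at the entry, $\theta\to\theta_-$ while $\dot r$ and $c/\delta$ have finite nonzero limits. These solutions leave the disc without collision, and $c/\delta$, $X$, $Y$ change by $o(1)$. The exit direction tends to the second zero $\theta_+$ of the limit of $\Lambda$.*

*Proof.* By (9), $\theta_-$ is a simple zero of the limit of $\Lambda$. So the limit of $(X,Y)$ is outside the hodograph.

We argue as long as $c/\delta$, $X$, $Y$ stay close to their limits. The speed is bounded, by (7). The angle $\theta$ is monotone and $\Lambda>0$, so $\theta$ moves from near $\theta_-$ towards $\theta_+$, and cannot go much beyond. Near $\theta_\pm$, (9) gives $\pm\dot r\asymp1$. Elsewhere $r\asymp\delta$ and $dt=r^2|d\theta/c|\asymp\delta|d\theta|$.

The time spent in the disc is therefore $O(\rho)$. By (8), the three quantities vary by $O(\rho^2)$, which justifies our assumption. At the exit $\Lambda=O(\rho)$ and $\dot r>0$, so $\theta\to\theta_+$. ∎

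We need a finer estimate for orbits close to an arc. In the chart of one of its ends, choose the sign of $\xi$ so that the arc is $\theta=0$. Normalize $\nabla F(1,0)=0$ and put $f_0=f(0)$. Then, for $|\theta|\le\pi$,
$$F(\theta)=f_0\theta^2/2+O(\theta^3),\qquad F(\theta)/f_0\asymp\theta^2.$$
The *level of the arc* is the level of $G$ that contains its collinear motions. By (8), its equation is
$$Y=\int_0^\eta k(s)s\,ds=O(\eta^2).\tag{10}$$

The *middle section* of the arc is $|u|=|v|$, that is, $\xi=1$. We call $|\ell|=|\dot\xi|$ the *speed* at this section. If $g$ is the value of $G$ on the level of the arc, we have on the section
$$c=\dot\eta-\eta\dot\xi,\qquad \pm(G-g)=c\dot\eta-\delta\eta^2\chi(\eta),\tag{11}$$
with $\chi$ smooth, and analytic if $a$ and $b$ are. Passing to the chart of the other end keeps $\eta$, reverses $\dot\xi$, and exchanges $c$ and $\dot\eta$.

We say that a point of the section is *aimed* if $\eta\neq0$ and $|c|<|\dot\eta|$ in the chart of the end towards which it moves.

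**Lemma 3.** *Fix a compact interval of positive speeds. There are $\varepsilon_0$ and $\delta_0$ with the following property for $\delta\le\delta_0$. An aimed point in the level of the arc, with speed $V$ in this interval and $|\eta|=\varepsilon\le\varepsilon_0$, returns to the middle section without collision. The new point is aimed, has $|\eta|\asymp\delta\varepsilon$, and has speed $V+O(\varepsilon)$. The constants do not depend on $\delta$ or $\varepsilon$.*

*Proof.* We may assume $\eta=\varepsilon$. The symbol $o(1)$ refers to $\varepsilon_0,\delta_0\to0$.

*The approach.* By (11), $c=O(\delta\varepsilon)$. After the flight we have, at $r=\rho$,
$$\theta=\varepsilon(1+o(1)),\qquad \dot\xi=-V+o(1),\qquad \dot\eta=-V\varepsilon(1+o(1)).$$
Now $F_\xi=-f_0\theta^2/2+O(\theta^3)$ and $F_\eta=f_0\theta+O(\theta^2)$. So (7) and (10) give
$$c=\frac{\delta f_0\varepsilon}{2V}(1+o(1)),\qquad X=\frac{f_0\varepsilon}{2}(1+o(1)).$$

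*The passage.* In the disc $r\le\rho$ we argue as long as $c$ and $X$ stay within one percent of these values. We measure $\theta$ in $[-\pi,\pi]$. By (10),
$$\Lambda=F(\theta)-X\sin\theta+O(\rho^2\theta^2),$$
which is close to $f_0\theta(\theta-\varepsilon)/2$ when $\theta=O(\varepsilon)$.

Let $J_-$ be the interval $|\theta-\varepsilon|\le\varepsilon/4$, and $J_+$ the interval $|\theta|\le\varepsilon/4$. On $J_\pm$, (9) gives $\pm\dot r\asymp1$ and $\delta/r=O(1)$. On the two complementary intervals of the circle, $|\Lambda|\asymp\varepsilon^2+\theta^2$ and the signs of $\Lambda$ are opposite. Since $\theta$ is monotone, it leaves $J_-$, runs through the interval where $\Lambda>0$, and stays in $J_+$ until $r=\rho$.

Put $m^2=1+\delta/r$. Between $J_-$ and $J_+$, (9) gives
$$m^2\asymp\frac\delta r\asymp1+\frac{\theta^2}{\varepsilon^2},\qquad m^2dt\asymp\frac{\delta\varepsilon\,|d\theta|}{\varepsilon^2+\theta^2}.$$
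On $J_\pm$ we have $m\asymp1$, and the time spent is $O(\rho)$. Using (7) for the velocity, we get for the whole passage
$$\theta=O(\varepsilon m),\qquad |\dot\xi|+|\dot\eta|=O(m),\qquad rm^2\le2\rho,\qquad \int m^2dt=O(\rho).$$
Then (8) gives
$$\dot c/c=O(rm),\qquad |\dot X|+|\dot Y|=O(\varepsilon rm^2).\tag{12}$$
The relative variations of $c$ and $X$ are thus $O(\rho^2)$, which justifies our assumption. There is no collision, as $r=c^2/(\delta\Lambda)$.

*The departure.* On $J_+$ we have $|\Lambda|\asymp\varepsilon|\theta|$. So at the exit $\theta=O(\rho\varepsilon)$. This remains true during the flight, and hence $c$ changes by $O(\delta\rho\varepsilon)$. At $\xi=1$ we get $|c|\asymp\delta\varepsilon$ and $\eta=O(\rho\varepsilon)$.

By (11), $\dot\eta=O(\delta\eta^2/c)=o(\eta)$. Hence $|\eta|\asymp|c|\asymp\delta\varepsilon$ and $|\dot\eta|<|c|$. The point is aimed at the other end.

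*The speed.* Let $e=(\dot\xi^2+\dot\eta^2)/2-\delta f_0/r+\delta k(0)\xi$. Then
$$\dot e=-\delta\,(f(\theta)-f_0)\,\dot r/r^2-\delta\,(k(\eta)-k(0))\,\dot\xi .$$
During the two flights, $e$ varies by $O(\varepsilon)$. In the disc, by (9), the first term equals $\delta^2c^{-2}(f-f_0)\Lambda'\dot\theta$. At fixed $X,Y$ define
$$\Phi=\int_0^\theta(f-f_0)\Lambda'\,d\theta=\Big[\tfrac12(\Lambda'^2+\Lambda^2)-f_0\Lambda\Big]_0^\theta .$$
The second expression shows that $\Phi$ is $2\pi$-periodic. The first shows that $\Phi=O(\varepsilon^3m^3)$ and $|\Phi_X|+|\Phi_Y|=O(\varepsilon^2m^2)$. With (12) we obtain
$$\frac{d}{dt}\big(e-\delta^2c^{-2}\Phi\big)=O(\varepsilon rm^4).$$
The integral of the right-hand side is $O(\varepsilon\rho^2)$. At $r=\rho$ we have $\delta^2c^{-2}\Phi=O(\varepsilon)$. So $e$ varies by $O(\varepsilon)$ in all. At both crossings of the section, $e=\dot\xi^2/2+\delta(k(0)-f_0)+O(\varepsilon^2)$, and the estimate on the speed follows. ∎

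We may iterate Lemma 3. The orbit bounces forever between the two ends of the arc, and $\eta$ tends to $0$ geometrically. The speeds at the section converge to a *final speed* $V+O(\varepsilon)$. The convergence is uniform, so the final speed is a continuous function of the initial point. Reversing the time, we define in the same way an *initial speed*.

Suppose now that in Lemma 2 the exit direction is that of an arc, and that the orbit lies in the level of this arc. It reaches the middle section with $|c|\asymp\delta$ and $\eta=o(1)$. As in the departure step above, this point is aimed and $|\eta|\asymp\delta$. So the orbit has a final speed, which differs from its speed at this point by $O(\delta)$.

**Orbits connecting collinear motions.** The following statement is the heart of the proof.

**Proposition.** *Suppose that $a$ is not Keplerian. For small $\delta$ there are two arcs, possibly equal, with the same level $g>g_*$, and two open intervals $\mathcal J_-,\mathcal J_+$, with the following property. For each $(V_-,V_+)\in\mathcal J_-\times\mathcal J_+$, some collisionless orbit is asymptotic to the first arc in the past, with initial speed $V_-$, and to the second in the future, with final speed $V_+$.*

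*Proof.* Normalize $\nabla A(-1,0)=0$, so that $A\ge0$. Put
$$a_*=a(-1,0),\qquad W_A=A(1,0),\qquad W_B=B_\xi(1,0)-B_\xi(-1,0).$$
These three numbers are positive. Up to signs, the quantities (7) in the charts of $\pm P_A$ are
$$X=p\ell/\delta+A_\eta(u,w),\qquad Y=pq/\delta-A_\xi(u,w).\tag{13}$$
The tangent to the hodograph that corresponds to the direction $(u,w)$ is $A(u,w)-wX+uY=0$.

For $w\ne0$ we write this tangent as $X=\tau+sY$, with $\tau=A(u,w)/w$ and $s=u/w$. We have $d\tau/ds=A_\xi>0$, and $\tau$ maps the directions with $w\neq0$ bijectively onto $\mathbb R\setminus\{0\}$. So $s$ is a smooth function of $\tau$.

Taylor's formula at the direction $(-1,0)$ shows that
$$\phi(\tau)=s(\tau)+\frac{a_*}{2\tau}-\frac{\tau}{W_A}$$
extends smoothly to $\tau=0$. Moreover $s/\tau\to1/W_A$ as $|\tau|\to\infty$. If $\phi$ is a constant $\beta$, then
$$A^2/W_A-(u-\beta w)A-a_*w^2/2=0,$$
and solving for $A$ shows that $a$ is Keplerian. So $\phi$ is not constant.

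*The orbits.* Let $\sigma=\pm1$, and work in the level of the arc that joins $P_B$ to $\sigma P_A$. There $Y=B_\xi(\sigma,0)-B_\xi(v,w)$. Thus $Y$ tends to $0$ at $\sigma P_A$ and to $\sigma W_B$ at $-\sigma P_A$. Put
$$Z(\tau)=\tau+\sigma W_Bs(\tau),\qquad D=\{\tau\ne0:\ Z'(\tau)\ne0\}.$$
We have $Z'=1+\sigma W_B/A_\xi$, and $A_\xi$ is strictly monotone on each half-line of $\tau$. So each component of $D$ has $0$ or $\pm\infty$ as an end.

Start on the great circle $v=0$, in the direction $\tau\in D$, with a given $|q|>0$. Choose the sign of $q$ so that $\sigma v$ decreases. Then $\ell=qu/w$, and the value of $G$ determines $p=O(\delta)$.

Let $\delta\to0$. The orbit follows a half great circle from $\sigma P_A$ to $-\sigma P_A$, away from $\pm P_B$. Between the two discs $r\le\rho$, the direction $(u,w)$ and the quantities $q,\ell$ are constant in the limit. We apply Lemma 2 at each disc, and read the limits from (13).

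In the past, at $\sigma P_A$, we find
$$(X,Y)\to(\tau,0),\qquad p/\delta\to\gamma=\frac{1}{qs'(\tau)}.$$
The second tangent through $(\tau,0)$ corresponds to the direction $(-1,0)$, in which $X=p\ell/\delta$. So the orbit came from our arc, and its initial speed tends to $V=|\tau/\gamma|$.

In the future, at $-\sigma P_A$, we find
$$(X,Y)\to(Z(\tau),\sigma W_B),\qquad p/\delta\to\gamma Z'(\tau)\ne0.$$

Suppose first that $W_A+\sigma W_B\ne0$. The second tangent through this point then has $w\ne0$. Its parameter is the unique $\hat\tau\ne\tau$ such that $Z(\hat\tau)=Z(\tau)$, and $\hat\tau\in D$. The orbit flies back to $\sigma P_A$, where
$$(X,Y)\to(\hat\tau,0),\qquad p/\delta\to\gamma Z'(\tau)/Z'(\hat\tau).$$
It leaves along our arc. Its final speed tends to $R(\tau)V$, with
$$R(\tau)=\left|\frac{\hat\tau Z'(\hat\tau)}{\tau Z'(\tau)}\right|=\left|\frac{d\log|\tau|}{d\log|\hat\tau|}\right|.\tag{14}$$

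The remaining case is $\sigma=-1$ and $W_A=W_B$. The second tangent corresponds to the direction $(1,0)$. The orbit leaves $P_A$ along the arc that joins $P_A$ to $-P_B$, which now has the same level. Its final speed tends to $R(\tau)V$, with
$$R(\tau)=\left|\frac{Z(\tau)-A_\eta(1,0)}{\tau Z'(\tau)}\right|.\tag{15}$$

*The ratio $R$ is not locally constant for both values of $\sigma$.* Assume that it is. We shall find that $\phi$ is constant, a contradiction.

If $W_A=W_B$, take $\sigma=-1$. By (15), $|Z-A_\eta(1,0)|$ is a constant times a power of $|\tau|$ on each half-line. Since $Z\sim W_Ba_*/(2\tau)$ at $0$, we get $Z=A_\eta(1,0)+W_Ba_*/(2\tau)$. This says that $\phi$ is constant.

If $W_A\ne W_B$, we write
$$Z=\Big(1+\frac{\sigma W_B}{W_A}\Big)\Big(\tau+\frac{\kappa_\sigma}{\tau}\Big)+\sigma W_B\,\phi(\tau),\qquad \kappa_\sigma=-\frac{\sigma a_*W_AW_B}{2(W_A+\sigma W_B)}.\tag{16}$$
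The function $Z$ tends to infinity at $0$ and at $\infty$. It is injective on a punctured neighborhood of $0$, and also on a neighborhood of $\infty$. So $|\hat\tau|\to\infty$ when $\tau\to0$, and $\hat\tau\to0$ when $|\tau|\to\infty$. As $\phi$ is bounded at $0$ and is $o(\tau)$ at infinity, (16) gives $\tau\hat\tau\to\kappa_\sigma$ in both cases.

By (14), $|\hat\tau|$ is a constant times a power of $|\tau|$ on each component of $D$. Hence $\tau\hat\tau=\kappa_\sigma$ on all of $D$. Now (16) gives $\phi(\kappa_\sigma/\tau)=\phi(\tau)$ on $D$, and by continuity for all $\tau\neq0$. Using both values of $\sigma$, we obtain
$$\phi\Big(\frac{\kappa_+}{\kappa_-}\tau\Big)=\phi(\tau),\qquad \Big|\frac{\kappa_+}{\kappa_-}\Big|=\frac{|W_A-W_B|}{W_A+W_B}<1.$$
Since $\phi$ is continuous at $0$, it is constant.

*Conclusion.* Choose $\sigma$ and $\tau_0\in D$ with $R'(\tau_0)\neq0$. The map $(\tau,|q|)\mapsto(V,R(\tau)V)$ is a diffeomorphism on a small closed disc around $(\tau_0,1)$. For small $\delta$, the pair formed by the true initial and final speeds is continuous on this disc, and uniformly close to that map. By Brouwer's degree, its image contains an open rectangle. ∎

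**Proof of the rigidity theorem.** Suppose that condition (i) of Theorem 1 fails. Exchanging the centers if necessary, we assume that $a$ is not Keplerian. Fix $\delta$ as in the Proposition. Let $\mathcal N$ be the set of collinear states in the middle sections of the two arcs, with $\ell\in\mathcal J_-$ on the first and $\ell\in\mathcal J_+$ on the second.

By (11), near $\mathcal N$ in these sections,
$$G-g=\pm\Gamma_1\Gamma_2,\qquad \Gamma_{1,2}=\dot\eta-\frac\eta2\Big(\dot\xi\pm\sqrt{\dot\xi^2+4\delta\chi(\eta)}\Big).$$
So the level $g$ consists of two smooth sheets, which cross transversally along $\mathcal N$. Outside $\mathcal N$, the points of one sheet are aimed, and those of the other are aimed when the time is reversed.

Let $I$ be a continuous function on a neighborhood of $\mathcal N$ in the sections. Suppose that it takes equal values at any two points of one orbit. By the Proposition, its value at any $V_-\in\mathcal J_-$ equals its value at any $V_+\in\mathcal J_+$. So $I$ is a constant $I_0$ on $\mathcal N$.

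By Lemma 3, a point of either sheet close to $\mathcal N$ has returns that converge to a point of $\mathcal N$, in the future or in the past. Therefore
$$I=I_0\quad\text{on both sheets, near }\mathcal N.\tag{17}$$

*There is no Hamiltonian.* A Hamiltonian function $H$ is a first integral. If it is $C^1$, (17) shows that $dH$ vanishes on $\mathcal N$, because the two sheets and the flow span the tangent space. But the vector field does not vanish on $\mathcal N$, so it cannot be the Hamiltonian field of $H$. This proves the last assertion of Theorem 1.

If $H$ is analytic and given only in the plane, we first extend it by Lemma 1. Then $dH$ vanishes along the collinear orbits through $\mathcal N$. These orbits pass through the plane, and we reach the same contradiction. So (iii) fails.

*There is no second integral.* Let $I$ be an analytic first integral of (1), extended by Lemma 1. We use Poincaré's division argument. By (17), the function $I_1=(I-I_0)/(G-g)$ is analytic near $\mathcal N$.

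This function also takes equal values at two points of one orbit. This is clear where $G\ne g$. It follows by continuity on the level $g$, since the transition map between two such points is a local diffeomorphism.

We may therefore repeat the division indefinitely. For each $n$ we get an analytic function $I_n$ with $dI\wedge dG=(G-g)^n\,dI_n\wedge dG$. Hence $dI\wedge dG$ vanishes near $\mathcal N$ in the sections. By invariance it vanishes on an open subset of the planar phase space, and so everywhere. So (ii) fails, and Theorem 1 is proved. ∎

**The invariant tori.** We now prove Theorem 2, with the normalization stated before it. For $\delta=0$ the orbits through the section are great circles that avoid the four centers. So on any compact set, $T_\delta$ is defined for small $\delta$ and is analytic in all its arguments.

On the unit sphere the flow preserves Liouville's volume, whose flux through $w=0$ is $dp\,dq\,d\ell$. As $pq$ is preserved too, $T_\delta$ preserves the area $d\log p\wedge d\ell$.

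*The return map.* The functions
$$\tilde p=p+\delta B_\xi/q,\qquad \tilde\ell=\ell+\delta A_\eta/p+\delta B_\eta/q$$
coincide with $p$ and $\ell$ on the section. By (3) and (4),
$$\dot{\tilde p}=\delta^2\,\frac{awB_\xi}{q^2},\qquad \dot{\tilde\ell}=\delta^2\Big(\frac{awB_\eta}{q^2}-\frac{bwA_\eta}{p^2}\Big).$$
Up to $O(\delta^3)$, we may integrate these along the great circle $pv=qu-\ell w$. We use $p\,dt=u\,dw-w\,du$ in the terms containing $a$, and $q\,dt=v\,dw-w\,dv$ in the term containing $b$.

An integration by parts and a linear change of variables in (5) give the symmetric expression
$$M=\int_0^{2\pi}b(\cos\theta,\sin\theta)\,A(p\cos\theta+\ell\sin\theta,\ q\sin\theta)\,d\theta.$$
Differentiating the two expressions of $M$, and using $pq=1$, we obtain
$$T_\delta(\log p,\ell)=(\log p,\ell)+\delta^2\,(-M_\ell,\ pM_p-qM_q)+O(\delta^3).\tag{18}$$
The coefficient of $\delta^2$ is the Hamiltonian vector field of $M$ on the section.

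*The function $M$.* It is convex and homogeneous of degree $1$ on $\mathbb R^3$. It does not change when we add a linear function to $B$, so we may compute it with $B>0$. This gives $M\asymp p+q+|\ell|$, and $M$ is proper on the section.

At a critical point $(p_0,q_0,\ell_0)$ on the section, with value $M_0$, Euler's identity gives $\nabla M=\frac12M_0(q_0,p_0,0)$. By convexity,
$$M\ge M_0\cosh\log(p/p_0)$$
on the whole section. Also $M_{\ell\ell}>0$. So there is exactly one critical point, and it is a nondegenerate minimum. The other levels of $M$ are closed curves around it.

The area of $\{M\le h\}$ is at least a positive constant times $h\log h$ for large $h$. Its derivative with respect to $h$ is the period of the flow of $M$. The period is therefore a nonconstant analytic function of $h$. So any disc $\{M\le h\}$ is covered, up to an arbitrarily small area, by finitely many closed annuli on which the time-one map of $M$ is an integrable map with nonzero twist.

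*Proof of (i).* We use the KAM theorem in the following form [9], [10]. Consider an analytic exact area-preserving map that is close, in a fixed complex neighborhood, to an integrable map of an annulus with nonzero twist. It has invariant curves close to the unperturbed ones, on which it is conjugate to irrational rotations. The area not covered by these curves tends to $0$ with the perturbation.

Let $n$ be the integer part of $\delta^{-2}$. By (18) and Gronwall's inequality, $T_\delta^n$ is $O(\delta)$-close to the time-one map of $M$ on a complex neighborhood of each annulus. It is exact, since it preserves the area on a disc. So the KAM theorem applies to $T_\delta^n$.

Let $\mathcal C$ be one of the curves obtained. The curves $\mathcal C$ and $T_\delta\mathcal C$ surround the minimum and enclose the same area, so they meet. Both are minimal sets of $T_\delta^n$, so they coincide. This proves the assertion on the measure.

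Every other orbit is confined by these curves. Applying the result to a slightly larger disc gives the assertion on the oscillation of $M$.

*Proof of (ii).* Apply the implicit function theorem to $(T_\delta-\mathrm{id})/\delta^2$. It gives an elliptic fixed point near the minimum of $M$. Its rotation number is analytic in $\delta$ and equivalent to a nonzero multiple of $\delta^2$. We choose $\delta$ so that this number is Diophantine.

By Herman's last geometric theorem [11], a Diophantine elliptic fixed point of a smooth area-preserving map is accumulated by invariant curves that carry quasi-periodic motion and have positive total area. It remains to place the periodic orbit in a suitable hemisphere.

On the screen $(u,w)=(\cos\theta,\sin\theta)$, this orbit is a $2\pi$-periodic graph $v(\theta)$, and (2) gives
$$v''+v=\delta(ap+bq)/p^3>0.$$
So $v$ is the support function of an oval. If $(\alpha,\beta)$ is an interior point of this oval, then $v>\alpha u+\beta w$ along the orbit. At $\theta=\pi$ we have $v=-q/p<0$, and hence $\alpha>0$.

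Take $\alpha u+\beta w$ as the new coordinate $u$. The periodic orbit and the nearby tori become compact subsets of the plane $z>0$, for the pair stated in Theorem 2(ii). ∎

**An example and final comments.** In the third example of [1], on the unit circle,
$$a=\tfrac12+\tfrac3{20}\sin2\theta,\qquad b=1+\tfrac12\sin2\theta.$$
Both functions are positive. A nonconstant trigonometric polynomial $a$ is never Keplerian, because $a^2$ times the cube of a trigonometric polynomial cannot equal $1$. So this system has no second analytic integral and no analytic Hamiltonian, and it is quasi-integrable on the sphere for large $G$. The first two examples of [1] are not covered, since there $b$ changes sign or vanishes.

The obstruction in Theorem 1 is global. On each screen $w=\pm1$, the equations $\ddot u=-\delta b$, $\ddot v=\delta a$ are Hamiltonian, and $G$ is the Hamiltonian function (compare [4], [12]). But the corresponding symplectic form is singular on the axis. Theorem 1 shows that, outside the Keplerian case, no other choice of form removes this defect.

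Finally, Theorem 1 concerns integrals that are analytic on the whole phase space. It does not decide whether a given level of $G$, such as the one drawn in [1], contains chaotic orbits.

**References**

[1] A. Albouy, T. J. Stuchi, *Quasi-integrability in a class of systems generalizing the problem of two fixed centers*, arXiv:nlin/0210020 (2002)

[2] A. Albouy, T. J. Stuchi, *Generalizing the classical fixed-centres problem in a non-Hamiltonian way*, J. Phys. A 37 (2004) pp. 9109–9123

[3] P. Appell, *Sur les lois de forces centrales faisant décrire à leur point d'application une conique quelles que soient les conditions initiales*, Amer. J. Math. 13 (1891) pp. 153–158

[4] A. Albouy, *Projective dynamics and classical gravitation*, arXiv:math-ph/0501026 (2005)

[5] S. Baranzini, S. Terracini, *Analytic rigidity and symbolic dynamics for two-centre billiards*, arXiv:2609.02310 (2026)

[6] A. Delshams, R. de la Llave, T. M. Seara, *Geometric properties of the scattering map of a normally hyperbolic invariant manifold*, Adv. Math. 217 (2008) pp. 1096–1153

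[7] S. V. Bolotin, R. S. MacKay, *Periodic and chaotic trajectories of the second species for the n-centre problem*, Celestial Mech. Dynam. Astronom. 77 (2000) pp. 49–75

[8] A. Albouy, *Does Newtonian dynamics need Euclidean space?*, arXiv:2506.00086 (2025)

[9] V. I. Arnold, *Proof of a theorem of A. N. Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian*, Russian Math. Surveys 18:5 (1963) pp. 9–36

[10] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982) pp. 653–696

[11] B. Fayad, R. Krikorian, *Herman's last geometric theorem*, Ann. Sci. Éc. Norm. Supér. 42 (2009) pp. 193–219

[12] A. Delshams, A. Kiesenhofer, E. Miranda, *Examples of integrable and non-integrable systems on singular symplectic manifolds*, arXiv:1512.08293 (2015)
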